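\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Colouring random Cayley graphs and Latin square graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green proved that the random Cayley sum graph of density $1/2$ on an abelian group of order coprime to $6$ can be coloured with asymptotically as few colours as the Erd\H{o}s--R\'enyi graph. For other groups, for Latin squares, and for sparse graphs, such a bound was known only up to a constant factor. We prove it, with the sharp constant, for every group and every Latin square of order $N$, and for all densities between $N^{-1/3+\epsilon}$ and $1-\epsilon$. For Cayley graphs of cyclic groups we prove it down to density $(\log N)^3/N$. The main new tool is a covering theorem of Frankl--R\"odl type, proved using entropy, in which the edges of the hypergraph may have polynomial size.
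\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Let $G$ be a group of order $N$, and form a set $S$ by including each pair $\{g,g^{-1}\}$ with $g\neq 1$ independently with probability $p$. The \emph{random Cayley graph} has vertex set $G$, with $x$ and $y$ adjacent when $x^{-1}y\in S$. If $G$ is abelian, one can instead include single elements and join distinct $x$ and $y$ when $x+y\in S$, which gives the \emph{random Cayley sum graph}. Green \cite{green-clique} asked which parameters of such graphs agree with those of the Erd\H{o}s--R\'enyi graph $G(N,p)$. This paper is about the chromatic number.

Bollob\'as \cite{bollobas} and {\L}uczak \cite{luczak} showed that if $Np\to\infty$ and $p$ is bounded away from $1$, then with high probability
\begin{equation}\label{E:gnp}
\chi(G(N,p))=(1+o(1))\frac{N}{2\log_b(Np)},\qquad b=\frac1{1-p}.
\end{equation}
The lower bound here does not hold for all groups. For $G=\mathbb{F}_2^n$ and $p=1/2$ the chromatic number has order $N/(\log N\log\log N)$ (see \cite{alon-chromatic,cm,mrazovic}). The problem for a general group is therefore whether the upper bound holds.

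Alon \cite{alon-chromatic} proved it up to a constant factor. Green \cite{green-chromatic} obtained the correct constant for Cayley sum graphs with $p=1/2$ and $N$ coprime to $6$, and suggested that the coprimality should not be needed. Christofides and Markstr\"om \cite{cm} studied a more general model, in which one takes a Latin square $(M_{xy})$, selects each symbol with probability $p$, and joins $x$ and $y$ if $M_{xy}$ or $M_{yx}$ is selected. For constant $p$ they proved an upper bound which is four times the chromatic number of $G(N,2p-p^2)$.

The difficulty is a shortage of randomness. The standard approach is to show that every large set of vertices contains a large independent set, by a union bound over all such sets. A random Cayley graph is described by only about $Np\log (e/p)$ bits, and when $p$ is a negative power of $N$ this is far fewer than it takes to describe one of the sets.

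We will work with a model that includes all of the graphs above. For $r=1$ it is the model of random entangled graphs of Conlon, Fox, Pham and Yepremyan \cite{cfpy}.

\begin{definition}
An \emph{$(r,\Delta)$-labelling} of a set $V$ assigns to each pair $xy$ of distinct elements a nonempty set $c(xy)$ of at most $r$ labels, so that each label appears on at most $\Delta$ pairs containing any given element. Select every label independently with probability $p$. The graph $\Gamma_p$ has vertex set $V$, and $xy$ is an edge if $c(xy)$ contains a selected label.
\end{definition}

Cayley sum graphs, Cayley graphs and Latin square graphs arise with $(r,\Delta)$ equal to $(1,1)$, $(1,2)$ and $(2,2)$, respectively. Our main result is the following.

\begin{theorem}\label{T:main}
Fix $r,\Delta\geq1$ and $\epsilon>0$. Let $N^{-1/3+\epsilon}\leq p\leq 1-\epsilon$ and $b=(1-p)^{-r}$. For any $(r,\Delta)$-labelling of a set of size $N$, with high probability
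$$\chi(\Gamma_p)\leq(1+o(1))\frac{N}{2\log_b(Np)}.$$
\end{theorem}

The constant cannot be improved, since giving each pair $r$ labels of its own produces $G(N,1-1/b)$. It is also attained by groups. For $N$ prime, the random Cayley sum graph on $\Z/N\Z$ has independence number $(2+o(1))\log_bN$ with high probability. This was shown for $p=1/2$ by Green and Morris \cite{green-morris}, and for $(\log N)^{-1/80}\leq p\leq 1/2$ by Campos, Dahia and Marciano \cite{cdm} (see Nenadov \cite{nenadov} for a wider range). Hence we have the following.

\begin{corollary}
Let $N$ be prime and $(\log N)^{-1/80}\leq p\leq1/2$. With high probability the random Cayley sum graph on $\Z/N\Z$ has chromatic number $(1+o(1))N/(2\log_bN)$, where $b=1/(1-p)$.
\end{corollary}

For Cayley graphs of cyclic groups we can treat almost the whole range of densities.

\begin{theorem}\label{T:cyclic}
Fix $\epsilon>0$, and let $(\log N)^3/N\leq p\leq1-\epsilon$ and $b=1/(1-p)$. With high probability the random Cayley graph on $\Z/N\Z$ has chromatic number at most
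$$(1+o(1))\frac{N}{\max\{\log_bN,\ 2\log_b(Np)\}}.$$
\end{theorem}

This matches \eqref{E:gnp} for $p\geq N^{-1/2}$, and is smaller by at least a constant factor for $p\leq N^{-1/2-\epsilon}$. We do not claim that the exponent $1/3$ in Theorem~\ref{T:main} is best possible. Nor do we prove matching lower bounds for Cayley graphs of polynomially small density. That would involve Alon's conjecture on their independence number, for which see \cite{alon-pham}.

For $p=N^{-o(1)}$, Theorem~\ref{T:main} has a short proof by a union bound, given in Section~\ref{S:dense}. For smaller $p$ we never look at arbitrary sets of vertices. We show instead that two random large independent sets overlap in about the same way as two uniformly random sets, and that this alone forces an almost perfect cover by independent sets. The covering result is proved in Section~\ref{S:covering} and applied in Section~\ref{S:sparse}. Theorem~\ref{T:cyclic} is proved in Section~\ref{S:cyclic}.

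\section{Notation}\label{S:notation}

Logarithms without a base are natural. We assume throughout that $N$ is large, and \emph{with high probability} means with probability $1-o(1)$ as $N\to\infty$. Implied constants and $o(1)$ terms may depend on $r,\Delta,\epsilon$ and on a fixed parameter $\delta$, but not on the labelling or on $p$. We put
$$\lambda=-\log(1-p),\qquad b=e^{r\lambda},\qquad L=\lceil(\log N)^2\rceil.$$

We set $c(xx)=\emptyset$. For a tuple $\x=(x_1,\dots,x_k)$ of vertices, $c(\x)$ is the union of all the sets $c(x_ix_j)$. Thus $\x$ spans no edge of $\Gamma_p$ with probability $e^{-\lambda|c(\x)|}$. We write $H_\x$ for the graph on $V$ whose edges are the pairs having a label in $c(\x)$. Its maximum degree is at most $r\Delta k^2$. For another tuple $\y$, let $e(\x,\y)$ be the number of pairs $i<j$ with $y_iy_j\in H_\x$. Then
\begin{equation}\label{E:shared}
e^{\lambda|c(\x)\cap c(\y)|}\leq b^{e(\x,\y)}.
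\end{equation}
A tuple is \emph{simple} if its entries are distinct.

Shannon entropy is denoted by $\Ent$, and Kullback--Leibler divergence by $D(\cdot\,\|\,\cdot)$. For $x,y\in[0,1]$, $D(x\|y)$ is the divergence between the Bernoulli distributions with these means.

\section{Almost perfect covers}\label{S:covering}

The theorem of Frankl and R\"odl \cite{frankl-rodl} and Pippenger (see \cite{pippenger-spencer}) says that a nearly regular $k$-uniform hypergraph with small codegrees has an almost perfect cover, provided that $k$ is fixed. We need a version in which $k$ may be a power of the number of vertices. Its first hypothesis below plays the role of regularity, and its second that of the codegree condition.

\begin{proposition}[Covering]\label{P:covering}
There is an absolute constant $\eta_0>0$ for which the following holds. Let $0<\eta\leq\eta_0$ with $1/\eta$ an integer, and let $1\leq k\leq\eta^2N$. Let $\nu$ be a probability measure on the $k$-element subsets of a set $V$ of size $N$. Suppose that $\xi=|I\cap J|$, where $I$ and $J$ are independent samples from $\nu$, satisfies
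\begin{equation}\label{E:overlap}
\E\xi\leq(1+\eta^4)\frac{k^2}{N}\qquad\text{and}\qquad \E\big[1_{\xi\geq2}\,\eta^{-3\xi}\big]\leq\eta\frac{k^2}{N}.
\end{equation}
Then all but $\eta^{1/3}N$ elements of $V$ can be covered by at most $N/k$ sets from the support of $\nu$.
\end{proposition}

We will show that the union of $\eta N/k$ independent samples has almost the largest possible entropy. A coupling argument of Marton \cite{marton} then shows that a binomial random set of density $\eta$ is almost contained in such a union. Finally, $V$ can be partitioned into $1/\eta$ binomial random sets.

\begin{proof}
We begin by discarding some atypical sets. For $B\subset V$ write $\nu[B]=\P(B\subset J)$, and let $w(v)=\nu[\{v\}]N/k$. The average of $w$ over $V$ is $1$, and by \eqref{E:overlap} the average of $w^2$ is at most $1+\eta^4$. Define
$$a(I)=\sum_{v\in I}(w(v)-1)_+,\qquad \psi(I)=\sum_{B\subset I,\ |B|\geq2}\eta^{-2|B|}\nu[B].$$
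By the Cauchy--Schwarz inequality,
$$\E a(I)=\frac kN\sum_vw(v)(w(v)-1)_+\leq2\eta^2k,$$
and by \eqref{E:overlap},
$$\E\psi(I)\leq\E\big[1_{\xi\geq2}(1+\eta^{-2})^\xi\big]\leq\eta k^2/N.$$
Call $I$ \emph{typical} if $a(I)\leq\eta k$ and $\psi(I)\leq k^2/N$. This has probability at least $1-3\eta$. So the measure $\nu'$ obtained by conditioning on it satisfies $\nu'\leq(1+4\eta)\nu$.

Let $T=\lfloor\eta N/k\rfloor$, and let $J_1,\dots,J_T$ be independent samples from $\nu'$. Put
$$U_s=1_{J_1}+\dots+1_{J_s},\qquad \sigma_s=sk/N.$$
Fix a typical set $I$ and an index $s\leq T$ with $\sigma_s\geq\eta^2$. If $I\subset J_1\cup\dots\cup J_s$, then $I$ has a partition whose blocks lie in sets $J_i$ with distinct indices. Hence
$$\P(I\subset J_1\cup\dots\cup J_s)\leq\sum_{\mathcal P}\prod_{B\in\mathcal P}(1+4\eta)s\nu[B],$$
where $\mathcal P$ runs over the partitions of $I$. For a singleton we have $s\nu[\{v\}]\leq\sigma_se^{(w(v)-1)_+}$, and for a larger block we have $s\nu[B]\leq\sigma_s^{|B|}T\eta^{-2|B|}\nu[B]$. A partition is determined by its blocks of size at least $2$, so
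\begin{align}
\P(I\subset J_1\cup\dots\cup J_s)&\leq(1+4\eta)^k\sigma_s^ke^{a(I)}\prod_{B\subset I,\ |B|\geq2}\big(1+T\eta^{-2|B|}\nu[B]\big)\nonumber\\
&\leq\sigma_s^k\exp\big(5\eta k+T\psi(I)\big)\leq\sigma_s^ke^{6\eta k}.\label{E:decoy}
\end{align}

Next we bound the entropy of $U_T$. Since $\Ent(U_s\mid J_s)=\Ent(U_{s-1})$, the difference $\Ent(U_s)-\Ent(U_{s-1})$ is the mutual information of $J_s$ and $U_s$. In other words, it is the divergence of their joint law from the product of their marginals, and in particular it is nonnegative. The event that $J_s$ lies in the support of $U_s$ is certain under the joint law, whereas under the product law its probability is bounded by \eqref{E:decoy}. Therefore
$$\Ent(U_s)-\Ent(U_{s-1})\geq k\log(1/\sigma_s)-6\eta k\qquad\text{whenever }\sigma_s\geq\eta^2.$$
The first such $s$ has $\sigma_s\leq2\eta^2$, and $\sigma_{T+1}>\eta$. Summing over $s$ gives
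$$\Ent(U_T)\geq N\int_{2\eta^2}^\eta\log(1/x)\,dx-6\eta^2N=\eta N\log(e/\eta)-O\big(\eta^2\log(1/\eta)N\big).$$

Let $Q$ be a random vector indexed by $V$, whose coordinates are independent and take each value $j\geq0$ with probability $(1-\eta)\eta^j$. The coordinates of $U_T$ sum to $kT\leq\eta N$, so
$$D(U_T\|Q)=-N\log(1-\eta)+kT\log(1/\eta)-\Ent(U_T)=O\big(\eta^2\log(1/\eta)N\big).$$
Let $Y$ and $W$ be the supports of $U_T$ and $Q$. Then $W$ contains each element independently with probability $\eta$, and $D(Y\|W)\leq D(U_T\|Q)$.

Order $V$, and let $q_v$ be the conditional probability that $v\in Y$, given which earlier elements lie in $Y$. The chain rule says that $D(Y\|W)=\sum_v\E D(q_v\|\eta)$. We couple the two sets by taking independent uniform variables $\tau_v\in[0,1]$, and putting $v$ in $Y$ if $\tau_v<q_v$ and in $W$ if $\tau_v<\eta$. Since $D(q\|\eta)\geq(\eta-q)^2/(2\eta)$ for $q\leq\eta$, we get
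$$\E|W\setminus Y|=\sum_v\E(\eta-q_v)_+\leq\sqrt{2\eta N\,D(Y\|W)}\leq\eta^{4/3}N,$$
provided that $\eta_0$ is small enough.

For $X\subset V$, let $g(X)$ be the least number of elements of $X$ left uncovered by $T$ sets from the support of $\nu$. We have shown that $\E g(W)\leq\eta^{4/3}N$. Now place each element of $V$ independently and uniformly in one of $1/\eta$ classes. Every class is distributed as $W$, so for some outcome the values of $g$ on the classes sum to at most $\eta^{1/3}N$. The number of sets used is at most $T/\eta\leq N/k$.
\end{proof}

\section{The dense range}\label{S:dense}

In this section we prove the following statement, which gives Theorem~\ref{T:main} for $p=N^{-o(1)}$.

\begin{proposition}\label{P:dense}
Fix $0<\delta<1/24$ and let $N^{-\delta}\leq p\leq1-\epsilon$. With high probability, every set of $n=\lceil N^{1-2\delta}\rceil$ vertices contains an independent set of $\Gamma_p$ of size $k=\lceil(2-24\delta)\log_bN\rceil$.
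\end{proposition}

Following Green \cite{green-chromatic}, we will take a union bound only over smaller sets in which labels seldom repeat. For each of these we use Janson's inequality \cite{janson}.

\begin{proposition}[Janson]\label{P:janson}
Let $(S_i)$ be a finite family of nonempty sets of labels, let $A_i$ be the event that no label in $S_i$ is selected, and let $w_i>0$. The probability that no $A_i$ occurs is at most
$$\exp\left(-\frac{\big(\sum_iw_i\P(A_i)\big)^2}{2\sum_{i,j\colon S_i\cap S_j\neq\emptyset}w_iw_j\P(A_i\cap A_j)}\right).$$
\end{proposition}

This is usually stated with all $w_i=1$. Repeating the sets gives integer weights, and the general case follows by scaling and continuity.

\begin{proof}[Proof of Proposition~\ref{P:dense}]
Note that $k\leq N^{\delta+o(1)}$ and $b=O(1)$. Put $m=\lceil N^{1-7\delta}\rceil$. For a set $X$ of size $m$, let $\kappa(X)$ be the probability that $c(x_1x_2)\cap c(y_1y_2)\neq\emptyset$, where $x_1,x_2,y_1,y_2$ are independent uniform elements of $X$. Call $X$ \emph{scattered} if $\kappa(X)\leq(2r\Delta+2)/n$.

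Every set of size $n$ has a scattered subset. To see this, let $X$ be a uniformly random subset of size $m$, and condition on which of $x_1,x_2,y_1,y_2$ are equal. We may assume that $x_1\neq x_2$ and $y_1\neq y_2$. The two pairs coincide with probability at most $2/m^2$. If they do not, one of $y_1,y_2$ differs from the other three points. Given those, it is uniform on at least $n-3$ vertices, and at most $r\Delta$ of these produce a common label. Thus $\E\kappa(X)\leq2/m^2+r\Delta/(n-3)\leq(2r\Delta+2)/n$.

Fix a scattered set $X$, and let $\x,\y$ be independent and uniform in $X^k$. Let $F$ be the graph on $\{1,\dots,k\}$ in which $ij$ is an edge if $y_iy_j\in H_\x$. If a spanning forest of $F$ has $\rho\geq1$ edges, then
$$e(\x,\y)\leq\binom{\rho+1}2\leq1+(\rho-1)\frac{k+1}2.$$
A given edge lies in $F$ with probability at most $k^2\kappa(X)$. Exposing the remaining vertices one at a time, we see that a given forest with $\rho$ edges lies in $F$ with probability at most $k^2\kappa(X)(r\Delta k^2/m)^{\rho-1}$. There are at most $k^{2\rho}$ such forests, so
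$$\E\big[1_{e(\x,\y)\geq1}\,b^{e(\x,\y)}\big]\leq bk^4\kappa(X)\sum_{\rho\geq1}\left(\frac{r\Delta k^4b^{(k+1)/2}}m\right)^{\rho-1}=O(k^4/n).$$
Here we used $b^{(k+1)/2}\leq bN^{1-12\delta}$, which shows that the ratio of the series is $o(1)$.

Apply Proposition~\ref{P:janson} to the sets $c(\x)$ for simple $\x\in X^k$, with weights $e^{\lambda|c(\x)|}$. At least half of all tuples are simple. By \eqref{E:shared}, the probability that $X$ has no independent set of size $k$ is therefore at most
$$\exp(-\Omega(n/k^4))\leq\exp(-N^{1-6\delta-o(1)}).$$
This is $o(N^{-m})$, so a union bound over scattered sets completes the proof.
\end{proof}

\section{The sparse range}\label{S:sparse}

In this section we fix $0<\delta<1/24$ and suppose that
\begin{equation}\label{E:range}
N^{-1/2+\delta}\leq p\leq N^{-\delta},\qquad k=\lfloor(2-\delta)\log_b(Np)\rfloor.
\end{equation}
Then $k=\Theta(p^{-1}\log N)$, and
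$$k^2L^3/N\leq N^{-\delta},\qquad b^{k/2}\leq(Np)^{1-\delta/2}.$$
Our goal is to find a measure on independent sets of size $k$ that satisfies \eqref{E:overlap}. The estimates will be used again in Section~\ref{S:cyclic}, so we allow tuples that are not quite uniform. A random tuple of vertices is \emph{diffuse} if its law is invariant under permuting the entries, and each entry, conditionally on the others, takes any given value with probability at most $L^3/N$.

Put $t=\lceil10r\Delta/\delta^2\rceil$ and $C=2r\Delta t^3$. We call $\x\in V^k$ \emph{good} if
\begin{enumerate}
\item $\x$ is simple;
\item no label appears on more than $t$ of the pairs $x_ix_j$;
\item any $t$ distinct vertices have at most $Ck$ common neighbours in $H_\x$.
\end{enumerate}

\begin{lemma}\label{L:good}
A diffuse $k$-tuple $\x$ is good with probability $1-O(N^{-\delta})$.
\end{lemma}

\begin{proof}
Property (1) fails with probability at most $k^2L^3/N$. For the other two, suppose we are given a forest on $\{1,\dots,k\}$ with $\rho$ edges, and a set of at most $r$ labels for each edge. Exposing the entries from the roots outwards, the probability that $c(x_ix_j)$ meets the prescribed set for every edge $ij$ is at most
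\begin{equation}\label{E:forest}
(r\Delta L^3/N)^\rho.
\end{equation}

If (1) holds and (2) fails, some label appears on $\rho=\lceil4/\delta\rceil\leq t/(2\Delta)$ disjoint pairs. There are at most $rN^2$ labels, so this has probability $O(N^2(k^2L^3/N)^\rho)=O(N^{-2})$.

For (3), fix distinct vertices $v_1,\dots,v_t$. A \emph{witness} for a vertex $z$ is a sequence of pairs of indices $i_1j_1,\dots,i_tj_t$ such that $c(x_{i_s}x_{j_s})$ meets $c(zv_s)$ for each $s$. Every common neighbour of $v_1,\dots,v_t$ has a witness. At most $r\Delta tk$ vertices have a witness that uses a given index, and a witness uses at most $2t$ indices. So if there are more than $Ck$ common neighbours, we can greedily find $t+1$ of them whose witnesses use disjoint sets of indices.

A pair can occur at most $r\Delta$ times in a witness. Thus the pairs of a witness form a graph with at least $t/(r\Delta)$ edges. A spanning forest of this graph has $\rho\geq\sqrt{t/(r\Delta)}\geq2/\delta$ edges and at most $2\rho$ vertices. For each $\rho\leq t$ there are $O(k^{2\rho})$ possible sequences, so the sum of \eqref{E:forest} over all possible sequences is $O(N^{-2})$. Forests on disjoint sets of indices together form a forest. Summing over $v_1,\dots,v_t$, the $t+1$ common neighbours and their witnesses, we find that (3) fails with probability $O(N^t(N\cdot N^{-2})^{t+1})=O(1/N)$.
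\end{proof}

The next proposition is the heart of the second moment calculation.

\begin{proposition}\label{P:moment}
Let $\x$ be good, and let $\y$ be a diffuse tuple of length at most $k$. Then
$$\E\big[1_{\y\text{ simple}}\,b^{(1+\delta/8)e(\x,\y)}\big]\leq\exp(k^3N^{-1+o(1)}).$$
\end{proposition}

\begin{proof}
Put $u=k/L$. Let $d_i$ be the number of neighbours of $y_i$ in $H_\x$ that lie in the set $\{y_1,\dots,y_{i-1}\}$, and let $R=\sum_i\min(d_i,u)$. Define $R'$ in the same way, with the order of the entries reversed. If $\y$ is simple, call an entry \emph{rich} if it has more than $u$ neighbours among all the entries, and let $h$ be the number of rich entries. An edge with an endpoint that is not rich is counted by $R$ or by $R'$, so
\begin{equation}\label{E:split}
e(\x,\y)\leq h^2/2+R+R'.
\end{equation}

We first deal with $R$ and $R'$. Given the earlier entries, the expectation of $d_i$ is at most $r\Delta k^3L^3/N$. Also $k\log b\leq2\log N$, so $u\log b=o(1)$. Since $e^x\leq1+2x$ for $0\leq x\leq1$, for any fixed $q>0$ we have
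\begin{equation}\label{E:light}
\E b^{qR'}=\E b^{qR}\leq\big(1+2q(\log b)r\Delta k^3L^3/N\big)^k\leq\exp(k^3N^{-1+o(1)}).
\end{equation}

We now turn to $h$. Call $y_i$ \emph{heavy} if $d_i\geq k/L^2$. By property (3) and double counting of $t$-element subsets, at most $Ck(2L^2)^t$ vertices have $k/L^2$ or more neighbours in a given set of size at most $k$. So, given the earlier entries, $y_i$ is heavy with probability at most
$$\beta=Ck(2L^2)^tL^3/N=kN^{-1+o(1)}.$$

Conditionally on $\y$ being simple and on its set of entries, the order of the entries is uniformly random. For a rich entry with $d>u$ neighbours, the number of earlier neighbours is then uniform on $\{0,\dots,d\}$. The entry therefore fails to be heavy with probability at most $2/L$. If $h=j\geq1$, Markov's inequality shows that with conditional probability at least $1/2$ there are at least $j'=\lceil(1-4/L)j\rceil$ heavy entries. Hence
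$$\P(\y\text{ simple},\ h=j)\leq2\binom k{j'}\beta^{j'}\leq2\left(\frac{2ek\beta}j\right)^{j'}\leq2\left(\frac{4ek\beta}j\right)^j.$$
The last step holds because $1/N\leq2ek\beta/j\leq1$ and $N^{4/L}\leq2$. Since $b^{(1+\delta/4)k/2}\leq(Np)^{1-\delta/4}$, it follows that
$$\E\big[1_{\y\text{ simple}}\,b^{(1+\delta/4)h^2/2}\big]\leq1+2\sum_{j=1}^k\left(\frac{4ek\beta}j(Np)^{(1-\delta/4)j/k}\right)^j.$$
For $j\leq k/L$ we have $(Np)^{j/k}\leq2$, and the expression in brackets is at most $k^2N^{-1+o(1)}$. For $j>k/L$ it is at most $N^{o(1)}(Np)^{-\delta/4}\leq1/2$, and these terms contribute $O(2^{-k/L})=O(1/N)$. Thus
\begin{equation}\label{E:rich}
\E\big[1_{\y\text{ simple}}\,b^{(1+\delta/4)h^2/2}\big]\leq1+k^2N^{-1+o(1)}.
\end{equation}

To finish, insert \eqref{E:split} and apply H\"older's inequality to the three resulting factors. We give the first one the exponent $(1+\delta/4)/(1+\delta/8)$ and use \eqref{E:rich}, and bound the other two by \eqref{E:light}.
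\end{proof}

The vertices left over by Proposition~\ref{P:covering} will be coloured using a cruder bound.

\begin{lemma}\label{L:leftover}
With high probability, every set of at most $5N/L$ vertices induces a subgraph of $\Gamma_p$ with chromatic number $o(N/k)$.
\end{lemma}

\begin{proof}
We use the matrix Bernstein inequality \cite[Theorem 1.4]{tropp}. It states that if $M_i$ are independent symmetric $N\times N$ matrices with $\E M_i=0$, $\|M_i\|\leq\Delta$ and $\|\sum\E M_i^2\|\leq\sigma^2$, then the largest eigenvalue of $\sum M_i$ exceeds $a$ with probability at most $N\exp(-a^2/(2\sigma^2+2\Delta a/3))$.

Let $A_\ell$ be the adjacency matrix of the pairs with label $\ell$, and let $A$ be the sum of $A_\ell$ over the selected labels. We have $\|A_\ell\|\leq\Delta$. The symmetric matrix $\sum_\ell A_\ell^2$ has nonnegative entries and row sums at most $r\Delta N$, so we may take $\sigma^2=r\Delta Np$. Hence with high probability the largest eigenvalue of $A-\E A$ is $O(\sqrt{Np\log N})$.

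The entries of $\E A$ are at most $rp$. So every set $X$ with $|X|\leq5N/L$ induces a graph of average degree at most $5rNp/L+O(\sqrt{Np\log N})=o(N/k)$. The same is true of all subsets of $X$, and a greedy colouring gives the result.
\end{proof}

For $\x\in V^k$, let $X_\x=e^{\lambda|c(\x)|}$ if $\x$ is good and spans no edge of $\Gamma_p$, and let $X_\x=0$ otherwise. Writing $\E_\Gamma$ for the expectation over the selection of labels, for good $\x$ and $\y$ we have
\begin{equation}\label{E:weights}
\E_\Gamma X_\x=1,\qquad\E_\Gamma X_\x X_\y=e^{\lambda|c(\x)\cap c(\y)|}\leq b^{e(\x,\y)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $0<\delta<\min(\epsilon,1/24)$. It is enough to prove the bound with $2-24\delta$ in place of $2$. If $p\geq N^{-\delta}$, we use Proposition~\ref{P:dense} to remove independent sets until fewer than $\lceil N^{1-2\delta}\rceil=o(N/\log_bN)$ vertices remain, and give each of those its own colour. We may therefore suppose that $N^{-1/3+\delta}\leq p\leq N^{-\delta}$. We take $k$ as in \eqref{E:range}, so that $k^3/N\leq N^{-2\delta}$.

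Let $\eta=L^{-3}$. Let $\x,\y$ be independent and uniform in $V^k$, and let $\xi$ be the number of vertices they have in common. Consider the following functions of the selected labels:
$$Z=\E_\x X_\x,\qquad Z_1=\E_{\x,\y}X_\x X_\y\,\xi,\qquad Z_2=\E_{\x,\y}X_\x X_\y1_{\xi\geq2}\,\eta^{-3\xi}.$$
By Lemma~\ref{L:good}, $\E_\Gamma Z=1-O(N^{-\delta})$.

To estimate the second moments, fix a good $\x$ and the values of $s\leq2$ entries of $\y$, and let the other entries be uniform. Let $\xi'$ be the number of these other entries that occur in $\x$. We claim that
\begin{equation}\label{E:conditional}
\E\big[1_{\y\text{ simple}}\,b^{e(\x,\y)}\eta^{-3\xi'}\big]\leq1+O(N^{-\delta}).
\end{equation}
Indeed, an edge between the fixed entries contributes a factor $b=1+O(N^{-\delta})$. Let $e'$ be the number of edges of $H_\x$ between fixed and random entries. A random entry is adjacent to a fixed one with probability $O(k^2/N)$, and occurs in $\x$ with probability $k/N$. So for any fixed $q>0$,
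$$\E\big(b^{e'}\eta^{-3\xi'}\big)^q\leq\big(1+O(pk^2/N)+O(\eta^{-3q}k/N)\big)^k\leq\exp(k^2N^{-1+o(1)}).$$
Now \eqref{E:conditional} follows from H\"older's inequality and Proposition~\ref{P:moment}, applied to the $k-s$ random entries.

We use \eqref{E:weights} and \eqref{E:conditional} three times. The case $s=0$ bounds $\E_\Gamma Z^2$. For simple tuples, $\xi$ is the sum of the indicators of the $k^2$ events $y_j=x_i$, each of probability $1/N$, and the case $s=1$ bounds $\E_\Gamma Z_1$. If $\xi\geq2$, then one of at most $k^4$ events of the form $y_j=x_i$, $y_{j'}=x_{i'}$ with $j\neq j'$ occurs, and the case $s=2$ bounds $\E_\Gamma Z_2$. We obtain
$$\E_\Gamma Z^2\leq1+O(N^{-\delta}),\qquad\E_\Gamma Z_1\leq(1+O(N^{-\delta}))\frac{k^2}N,\qquad\E_\Gamma Z_2\leq\frac{2\eta^{-6}k^4}{N^2}\leq N^{-\delta}\frac{k^2}N.$$

By Chebyshev's inequality, $Z\geq1/2$ with high probability. When $Z>0$, let $\nu$ be the law of the set of entries of a tuple $\x$ chosen with probability proportional to $X_\x$. This measure is supported on independent sets of size $k$, and the two expectations in \eqref{E:overlap} are $Z_1/Z^2$ and $Z_2/Z^2$. The first of them equals $\sum_v\nu[\{v\}]^2$, which is at least $k^2/N$. Hence the random variable $Z_1-Z^2k^2/N$ is nonnegative, and its expectation is $O(N^{-\delta}k^2/N)$. Applying Markov's inequality to it and to $Z_2$, we conclude that \eqref{E:overlap} holds with high probability.

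By Proposition~\ref{P:covering}, at most $N/k$ independent sets cover all but $N/L$ vertices. Together with Lemma~\ref{L:leftover}, this gives $\chi(\Gamma_p)\leq(1+o(1))N/k$.
\end{proof}

\section{Proof of Theorem~\ref{T:cyclic}}\label{S:cyclic}

Now let $V=\Z/N\Z$, and give the pair $xy$ the single label $\{x-y,y-x\}$. Translations are automorphisms of $\Gamma_p$, so it suffices to find one independent set whose translates almost tile the group. We do this in two different ways, according to the size of $p$.

The first follows Frieze \cite{frieze} in combining a weak second moment bound with concentration. We need the following inequality of Wu \cite[Proposition 3.1]{wu}.

\begin{proposition}[Wu]\label{P:wu}
Let $f$ be a bounded function of finitely many independent Poisson variables of mean $\lambda$, and let $D_if$ be the change in $f$ when the $i$th variable is increased by $1$. Suppose that $|D_if|\leq t$ and $\lambda\sum_i(D_if)^2\leq\sigma^2$ everywhere. Then for all $a>0$,
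$$\P(|f-\E f|>a)\leq2\exp\left(-\frac a{2t}\log\Big(1+\frac{ta}{\sigma^2}\Big)\right).$$
\end{proposition}

\begin{proposition}\label{P:tile}
Let $\delta$, $p$ and $k$ be as in \eqref{E:range}. With high probability $\chi(\Gamma_p)\leq(1+o(1))N/k$.
\end{proposition}

\begin{proof}
Identify $V$ with $\{0,\dots,N-1\}$. Put $K=k+\lceil k/L\rceil$ and $M=K\lfloor N/(KL)\rfloor$. Let $\mathcal X$ be the set of $k$-tuples of integers in $[0,M)$ that are distinct modulo $K$. Given all but one of the entries of such a tuple, there are at least $(K-k)M/K\geq N/L^3$ choices for the last. So a uniform element $\x$ of $\mathcal X$ is diffuse.

Let $Z=\E_{\x\in\mathcal X}X_\x$. By Lemma~\ref{L:good}, Proposition~\ref{P:moment} and \eqref{E:weights},
\begin{equation}\label{E:weak}
\P(Z>0)\geq\frac{(\E_\Gamma Z)^2}{\E_\Gamma Z^2}\geq\tfrac12\exp(-kN^{-\delta}).
\end{equation}

Let $f$ be the largest size of an independent set contained in the set of entries of a good tuple in $\mathcal X$. We regard $f$ as a function of independent Poisson variables of mean $\lambda$, one for each label, a label being selected if its variable is positive. Selecting another label cannot increase $f$. Fix a set attaining the maximum. It remains independent unless the new label is one of the at most $k^2$ labels that it spans, and in that case property (2) shows that it becomes independent again after deleting at most $t$ vertices. So Proposition~\ref{P:wu} applies with $\sigma^2=\lambda k^2t^2=O(k\log N)$, and gives
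$$\P(|f-\E f|>k/L)\leq\exp(-kN^{-o(1)}).$$
If $Z>0$ then $f=k$, so comparison with \eqref{E:weak} shows that $\E f\geq k-k/L$. Hence $f\geq k-2k/L$ with high probability.

In that case there is an independent set $I\subset[0,M)$ meeting all but $4k/L$ residue classes modulo $K$. The translates $I+jK$ with $0\leq j<N/K$ cover every integer in $[M,N)$ whose class is met by $I$. At most $5N/L$ vertices remain, and we colour them using Lemma~\ref{L:leftover}.
\end{proof}

For smaller $p$ we use arithmetic progressions. Colouring by dilates of intervals in this way goes back at least to \cite{alon-chromatic}.

\begin{proposition}\label{P:progression}
Fix $0<\delta<1$ and let $(\log N)^3/N\leq p\leq N^{-1/3}$. With high probability $\chi(\Gamma_p)\leq\lceil N/\ell\rceil$, where $\ell=\lfloor(1-\delta)\log_bN\rfloor$.
\end{proposition}

\begin{proof}
It suffices to find a unit $a$ modulo $N$ for which $\{0,a,\dots,\ell a\}$ is independent. Let $Z$ be the number of such units. Since $\ell\leq N/(\log N)^2$, each progression spans exactly $\ell$ labels. Let $\omega(a)$ be the number of $j\in\{1,\dots,\ell\}$ for which $aj$ is congruent to an integer in $[-\ell,\ell]$. Then
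$$\frac{\E Z^2}{(\E Z)^2}=\frac1{\varphi(N)}\sum_ae^{\lambda\omega(a)},$$
where the sum is over units. By Chebyshev's inequality, we only need to show that this is $1+o(1)$.

For each $j$ there are at most $2\ell$ residues $a$ such that $aj$ is congruent to a nonzero integer in $[-\ell,\ell]$. So $\sum_a\omega(a)\leq2\ell^2$. Since $\varphi(N)=\Omega(N/\log\log N)$, the units with $\lambda\omega(a)\leq1$ contribute at most $1+4\lambda\ell^2/\varphi(N)=1+o(1)$.

Suppose that $\lambda\omega(a)>1$. The lattice $\{(i,j)\in\Z^2\colon i\equiv aj\pmod N\}$ has determinant $N$, and has $2\omega(a)+1$ points in $[-\ell,\ell]^2$. If these were not collinear, triangulating their convex hull would give $(2\omega(a)-1)N/2\leq4\ell^2$. This is impossible, because $\lambda=o(1)$ and $\lambda\ell^2/N\leq1/\log N$. So the points are multiples of one lattice vector $(i_0,j_0)$ with $j_0\neq0$ and
$$\max(|i_0|,|j_0|)\leq\ell/\omega(a)\leq\log N.$$
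The congruence $aj_0\equiv i_0$ has at most $|j_0|$ solutions, so there are $O((\log N)^3)$ such units. Each has $e^{\lambda\omega(a)}\leq e^{\lambda\ell}\leq N^{1-\delta}$, and their total contribution is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cyclic}]
Fix $0<\delta<1/24$. For $p\geq N^{-\delta}$ we apply Theorem~\ref{T:main}, and for $N^{-1/2+\delta}\leq p\leq N^{-\delta}$ we apply Proposition~\ref{P:tile}. For smaller $p$ we have $2\log_b(Np)\leq(1+2\delta)\log_bN$, and we apply Proposition~\ref{P:progression}. In each case we get the required bound up to a factor $1+O(\delta)$, with an absolute implied constant. Since $\delta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\end{document}
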